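\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Lemma*}{Lemma}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ind}{ind}
\newcommand{\diff}{\mathrm{diff}}
\newcommand{\topo}{\mathrm{top}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Vertical triples and pseudo-isotopies of $3$--manifolds}
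\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a compact, connected, oriented $3$--manifold whose fundamental group is infinite. Lin, Xie and Zhang proved that the diffeomorphisms of $I\times Y$ pseudo-isotopic to the identity span a subgroup of infinite rank in the topological mapping class group, together with related results on concordance groups. We give a short proof that treats all $Y$ at once. It rests on an elementary isotopy invariant of a homeomorphism of $I\times Y$, which counts triples of points on a vertical arc whose images again lie on a vertical arc. On suitable barbell diffeomorphisms this count reduces to the intersection number of two disks.
\end{abstract}

\maketitle

\section{Introduction}
Write $I=[0,1]$. For a compact smooth manifold $X$, let $\Diff_\partial(X)$ be the group of diffeomorphisms supported in the interior of $X$. The \emph{concordance group} $C^{\diff}(X)$ consists of the diffeomorphisms of $I\times X$ supported away from $(\{0\}\times X)\cup(I\times\partial X)$. Their restrictions to $\{1\}\times X$ are said to be \emph{pseudo-isotopic to the identity}, and they form a subgroup $\Diff_{PI}(X)\subset\Diff_\partial(X)$. Using homeomorphisms instead, one obtains $\Homeo_\partial(X)$, $C^{\topo}(X)$ and $\Homeo_{PI}(X)$.

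We are interested in $X=I\times Y$ with $Y$ a $3$--manifold. Supports can then be squeezed into disjoint slabs, so the groups $\pi_0\Diff_\partial$, $\pi_0\Homeo_\partial$ and their subgroups $\pi_0\Diff_{PI}$, $\pi_0\Homeo_{PI}$ are abelian. The aim of this paper is to give a short proof of the following theorem.

\begin{alphthm}[Lin--Xie--Zhang \cite{LXZ26}]
\label{thm_A}
Let $Y$ be a compact, connected, oriented $3$--manifold, with or without boundary. If $\pi_1(Y)$ is infinite, then the homomorphism
\[
\pi_0\Diff_{PI}(I\times Y)\to\pi_0\Homeo_{PI}(I\times Y)
\]
has image of infinite rank.
\end{alphthm}

\begin{Corollary}
For such $Y$, each of the groups $\pi_0\Diff_{PI}(I\times Y)$, $\pi_0\Diff_{\partial}(I\times Y)$, $\pi_0\Homeo_{PI}(I\times Y)$ and $\pi_0\Homeo_{\partial}(I\times Y)$ has infinite rank.
\end{Corollary}

\begin{remark}
For $Y=S^1\times D^2$, the smooth statement is due to Budney--Gabai \cite{BG19} and Watanabe \cite{Wat20}, and the topological one to Budney--Gabai \cite{BG25}. Certain reducible $Y$ were studied by Singh \cite{Sin21}, Igusa \cite{Igu21} and Fern\'andez--Gay--Hartman--Kosanovi\'c \cite{FGHK24}. Galvin--Nonino \cite{GN25} developed topological Hatcher--Wagoner invariants and applied them to $I\times Y$. More recently, Cha \cite{Cha26} proved infinite rank results for $4$--manifolds containing a disk with a dual sphere in the boundary, a hypothesis that excludes aspherical manifolds.
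\end{remark}

The same argument gives the second main theorem of \cite{LXZ26}.

\begin{alphthm}[Lin--Xie--Zhang \cite{LXZ26}]
\label{thm_B}
Let $Y$ be as in Theorem \ref{thm_A}, and let $C$ stand for either $C^{\diff}$ or $C^{\topo}$. Then $\pi_0\,C(Y)$ has an abelian subgroup of infinite rank, and $\pi_0\,C(I\times Y)$ has an abelian quotient of infinite rank.
\end{alphthm}

Let us outline the argument. A homeomorphism $f$ of $I\times Y$ gives a family of arcs $f(I\times\{y\})$ parametrized by $Y$. The proof in \cite{LXZ26} restricts this family to curves and surfaces in $Y$, and divides into cases according to the topology of $Y$. Its inputs include Budney--Gabai's computation of the $W_3$ invariant, a Bousfield--Kan spectral sequence, the Dax isomorphism, the JSJ decomposition, and the existence of finite covers with $b_1>0$.

We use the whole three-parameter family instead. Consider the triples $(y,s,t)$ with $s<t$ for which $f(s,y)$ lies directly above $f(t,y)$. Generically they form a surface in $Y\times\bR^2$, and each of its points determines a loop in $Y$. The components on which this loop is essential are closed surfaces, and our invariants $\Theta_{a,b}(f)$ are their linking numbers, sorted by pairs $a,b\in\pi_1(Y)$. In $Y\times\bR^2$ a linking number needs no homological hypothesis: one slides a surface to infinity and counts its crossings with the other. Hence $\Theta_{a,b}$ is defined for every $Y$ and is compatible with embeddings of $3$--manifolds. This is Part \ref{part_invariant}. In Part \ref{part_barbell} we compute it on a sequence of barbell diffeomorphisms of $I\times S^1\times D^2$, and then embed the solid torus in $Y$ along any element of infinite order. Beyond basic algebraic and differential topology we use only the sphere theorem, which supplies that element.

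Several ingredients are borrowed. The barbell diffeomorphism, its level-preserving model, and the pseudo-isotopy in Lemma \ref{lem_PI} are due to Budney--Gabai \cite{BG19}, \cite[Section 2]{BG25}; we include proofs. Linking numbers of collinearity loci go back to Budney--Conant--Scannell--Sinha \cite{BCSS05}, and Budney--Gabai \cite{BG25} observed that such invariants apply to homeomorphisms. Labeling double points by loops is familiar from the Dax invariant \cite{Dax72}. The closest relative of $\Theta_{a,b}$ is the auxiliary linking number $\zeta^{i,j}_{a,b}$, defined in \cite[Section 3.4]{LXZ26} for maps from $S^5$ to a configuration space. The notation $\Theta$ reflects an analogy with Watanabe's theta-graph invariant \cite{Wat20}, though we prove no relation between the two. Our contribution is to take the linking number over all of $Y$, and to compute it by the homotopy in Lemma \ref{lem_count}.

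\part{Inversions of arcs in $I\times Y$}
\label{part_invariant}

In this part, $Y$ is any compact, connected, oriented $3$--manifold, and $\pi\cong\pi_1(Y)$ is the deck group of its universal cover. A \emph{vertical arc} is a set $I\times\{y\}$.

Let $\Homeo(I\times Y,I\times\partial Y)$ be the group of homeomorphisms fixing $I\times\partial Y$ pointwise. Each of its elements either preserves or exchanges the two ends $\{0\}\times Y$ and $\{1\}\times Y$. Those that preserve the ends form a subgroup $G$. It is a union of path components, and it contains $\Homeo_\partial(I\times Y)$.

\section{The space of inversions}

For $f\in G$, write
\[
f(s,y)=\big(h_y(s),k_y(s)\big)\in I\times Y.
\]
We extend the path $k_y$ to $\bR$ by making it constant on $(-\infty,0]$ and on $[1,\infty)$.

\begin{Definition}
An \emph{inversion} of $f$ is a point $(y,s,t)\in Y\times I^2$ such that
\[
s\le t,\qquad k_y(s)=k_y(t),\qquad h_y(s)\ge h_y(t),
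\]
and the loop $k_y|_{[s,t]}$ is not null-homotopic.
\end{Definition}

\begin{Lemma}
\label{lem_inversions}
Every inversion satisfies $y\in\inte Y$, $0<s<t<1$ and $h_y(s)>h_y(t)$. The inversions form a compact and relatively open subset of
\[
\{(y,s,t)\in Y\times\bR^2\mid k_y(s)=k_y(t)\}.
\]
The same holds for a path in $G$, with its parameter as an additional coordinate.
\end{Lemma}

\begin{proof}
An essential loop is not constant, so $s<t$ and $y\notin\partial Y$. Injectivity of $f$ then gives $h_y(s)>h_y(t)$. In particular $h_y(s)>0$ and $h_y(t)<1$, so $s\ne0$ and $t\ne1$.

Nearby loops are freely homotopic, so being essential is both an open and a closed condition. The inequalities in the definition are closed conditions, and we have just seen that they can be replaced by open ones. This reasoning is unaffected by a parameter.
\end{proof}

Suppose $(y,s,t)$ and $(y,s',t')$ are inversions with the same $y$. Lift $k_y$ to a path $\tilde k_y$ in the universal cover, and define $a,b\in\pi$ by
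\[
\tilde k_y(t)=a\,\tilde k_y(s),\qquad \tilde k_y(t')=b\,\tilde k_y(s').
\]
We say that this ordered pair of inversions has \emph{type} $(a,b)$. A different lift conjugates $a$ and $b$ by the same element, so types are always understood up to simultaneous conjugation. The type is locally constant as the two inversions and $f$ vary.

\section{The invariants $\Theta_{a,b}$}

\subsection{Local intersection numbers}
Let $\Phi:M\to N$ be a continuous map of smooth manifolds without boundary, with $M$ oriented. Let $Q\subset N$ be a properly embedded, co-oriented submanifold of codimension $\dim M$. Call $K\subset\Phi^{-1}(Q)$ \emph{isolated} if it is compact and open in $\Phi^{-1}(Q)$. In that case, choose a compact manifold neighborhood $P$ of $K$ with $P\cap\Phi^{-1}(Q)=K$. Since $\Phi(\partial P)$ misses $Q$, the map $\Phi|_P$ has an intersection number with $Q$. It does not depend on $P$, and we denote it by $\ind(\Phi,K)$.

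This integer is additive in $K$, and it is the signed count of $K$ when $\Phi$ is smooth and transverse to $Q$. It is also homotopy invariant: if $\Phi_\mu$ is a homotopy and $K\subset I\times M$ is compact and open in the preimage of $Q$, then $\ind(\Phi_\mu,K_\mu)$ is independent of $\mu$. Indeed, a neighborhood $P$ chosen for one value of $\mu$ works for all nearby values.

\subsection{The definition of $\Theta_{a,b}$}
Fix $a\ne b$ in $\pi$. Let $\Delta\subset(\inte Y)^2$ be the diagonal, co-oriented using the orientation of $Y$, and set
\[
M=\inte Y\times\bR^2\times(0,\infty),\qquad N=(\inte Y)^4,\qquad Q=\Delta\times\Delta.
\]
Both the dimension of $M$ and the codimension of $Q$ are $6$. For $f\in G$ and a unit vector $\xi\in\bR^2$, define $\Phi_{f,\xi}:M\to N$ by
\[
\Phi_{f,\xi}(y,s,t,\lambda)=\big(k_y(s),k_y(t),k_y(s'),k_y(t')\big),\qquad (s',t')=(s,t)+\lambda\xi.
\]
Let $K_{a,b}(f,\xi)\subset M$ be the set where $(y,s,t)$, $(y,s',t')$ is a pair of inversions of type $(a,b)$.

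By Lemma \ref{lem_inversions} and the local constancy of the type, this set is open in $\Phi_{f,\xi}^{-1}(Q)$, and it is compact once we allow $\lambda=0$. But $\lambda=0$ would force $a=b$. Thus $K_{a,b}(f,\xi)$ is isolated, and the same is true along any path of pairs $(f,\xi)$.

\begin{Definition}
Set $\Theta_{a,b}(f)=\ind\big(\Phi_{f,\xi},K_{a,b}(f,\xi)\big)\in\bZ$.
\end{Definition}

By homotopy invariance, the choice of $\xi$ does not matter. For $\xi=(0,1)$ we have $s=s'$ and $t<t'$. A point of $K_{a,b}(f,\xi)$ then consists of three points $p_1,p_2,p_3$, listed from bottom to top on a vertical arc, whose images lie on a vertical arc with $f(p_1)$ highest. The inversions $(p_1,p_2)$ and $(p_1,p_3)$ form a pair of type $(a,b)$. We call such a configuration a \emph{vertical triple} of type $(a,b)$.

\subsection{Properties of $\Theta_{a,b}$}
Let $Y_0=S^1\times D^2$, where $S^1=\bR/\bZ$, and identify its deck group with $\bZ$. Given an embedding $\iota:Y_0\to\inte Y$ and $f\in\Homeo_\partial(I\times Y_0)$, we write $\iota_*f$ for the homeomorphism of $I\times Y$ that is a copy of $f$ on $I\times\iota(Y_0)$ and is the identity elsewhere.

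\begin{Proposition}
\label{prop_properties}
Let $a\neq b$ be elements of $\pi$.
\begin{enumerate}
\item $\Theta_{a,b}$ is constant on path components of $G$, and $\Theta_{a,b}(\id)=0$.
\item $\Theta_{b,a}=-\Theta_{a,b}$.
\item $\Theta_{a,b}$ restricts to a homomorphism on $\Homeo_\partial(I\times Y)$.
\item Suppose $\iota:Y_0\to\inte Y$ is an orientation-preserving smooth embedding whose core represents an element $g\in\pi$ of infinite order. For $f\in\Homeo_\partial(I\times Y_0)$,
\[
\Theta_{a,b}(\iota_*f)=\sum\Theta_{c,d}(f),
\]
where the sum is over the $(c,d)\in\bZ^2$ with $(g^c,g^d)$ simultaneously conjugate to $(a,b)$. Only finitely many terms are non-zero.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) This follows from homotopy invariance, since the identity has no inversions.

(2) The map $(y,s,t,\lambda)\mapsto(y,s',t',\lambda)$ is an orientation-preserving diffeomorphism of $M$ taking $K_{a,b}(f,\xi)$ to $K_{b,a}(f,-\xi)$. Its composition with $\Phi_{f,-\xi}$ equals $\Phi_{f,\xi}$ followed by the exchange of the two factors of $(\inte Y)^2\times(\inte Y)^2$. That exchange reverses the co-orientation of $Q$, because $\Delta$ has odd codimension.

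(3) By (1), we may assume that $f$ is supported in $(0,\frac12)\times Y$ and $f'$ in $(\frac12,1)\times Y$. None of $f$, $f'$, $ff'$ has an inversion with $s\le\frac12\le t$, so each of their vertical triples lies in one open half. The vertical triples of $ff'$ are therefore those of $f$ in the lower half and those of $f'$ in the upper half. The corresponding maps $\Phi$ agree near these sets.

(4) Vertical arcs outside $I\times\iota(Y_0)$ are fixed, and $\iota$ is injective on $\pi_1$. So $\iota$ identifies the inversions of $f$ with those of $\iota_*f$, compatibly with the maps $\Phi$, and it takes type $(c,d)$ to type $(g^c,g^d)$. By compactness only finitely many types occur. Now use additivity of $\ind$.
\end{proof}

\part{Diffeomorphisms supported over a solid torus}
\label{part_barbell}

Theorems \ref{thm_A} and \ref{thm_B} follow from a more precise statement.

\begin{alphthm}
\label{thm_C}
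There are $f_4,f_6,f_8,\ldots\in\Diff_{PI}(I\times Y_0)$ with the following property. Let $Y$ be a compact, connected, oriented $3$--manifold, and let $\iota:Y_0\to\inte Y$ be any orientation-preserving smooth embedding whose core has infinite order in $\pi_1(Y)$. Then the classes of the $\iota_*f_n$ form a basis of a free abelian subgroup of $\pi_0\Homeo(I\times Y,I\times\partial Y)$.
\end{alphthm}

\begin{Lemma*}
Theorems \ref{thm_A} and \ref{thm_B} are consequences of Theorem \ref{thm_C}.
\end{Lemma*}

\begin{proof}
We first recall why an infinite $\pi_1(Y)$ has an element of infinite order. For this purpose we may cap off all spheres in $\partial Y$. If $\pi_2(Y)=0$, then the universal cover, being non-compact, is contractible, so $\pi_1(Y)$ is torsion-free. If $\pi_2(Y)\neq0$, the sphere theorem \cite[Chapter 4]{Hem76} provides an embedded sphere that is not null-homotopic. If it is non-separating, then $\pi_1(Y)$ maps onto $\bZ$. If it separates, then neither side is simply connected, since such a side would have no other boundary component and would be contractible. So $\pi_1(Y)$ is a non-trivial free product, which again has an element of infinite order.

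Thus an embedding $\iota$ as in Theorem \ref{thm_C} exists. The $\iota_*f_n$ generate a subgroup $F\cong\bigoplus_\infty\bZ$ of the abelian group $\pi_0\Diff_{PI}(I\times Y)$, and $F$ injects into $\pi_0\Homeo(I\times Y,I\times\partial Y)$. This injection factors through each of $\pi_0\Homeo_{PI}(I\times Y)$, $\pi_0\Homeo_\partial(I\times Y)$ and $\pi_0\,C(Y)$. This proves Theorem \ref{thm_A} and the first half of Theorem \ref{thm_B}. Finally, restriction to the top face is a homomorphism from $\pi_0\,C(I\times Y)$ to the abelian group $\pi_0\Homeo_\partial(I\times Y)$, and its image contains $F$.
\end{proof}

It remains to construct the $f_n$ and to evaluate $\Theta$ on them.

\section{Barbell diffeomorphisms of $I\times S^1\times D^2$}

\subsection{The model barbell}
Let $B_1,B_2$ be copies of the closed ball of radius $2$ in $\bR^3$. Join them by a $1$--handle $T=I\times D^2$ to form an oriented $3$--ball $\hat W$. Let $O_i\subset B_i$ be the open unit ball and let $A_i=B_i\setminus O_i$ be the remaining shell. Set
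\[
W=A_1\cup T\cup A_2,\qquad W^+=W\cup O_1.
\]
A \emph{radial arc} in $A_i$ is a radial segment, disjoint from $T$, oriented from the inner sphere to the outer sphere. For radial arcs $R_i\subset A_i$, let $D_i=I\times R_i$. These are disjoint, oriented, properly embedded disks in $I\times W$. Any two radial arcs in $A_i$ are isotopic through radial arcs, so the intersection numbers below do not depend on the choice of $R_i$.

\begin{Lemma}
\label{lem_barbell}
There is a smooth family $\beta_s^\rho$, $(s,\rho)\in I^2$, of diffeomorphisms of $W^+$, supported in a compact subset of the interior, with the following properties. Write $\beta_s=\beta^1_s$.
\begin{enumerate}
\item $\beta_s^\rho=\id$ if $s$ is near $0$ or $1$, or if $\rho$ is near $0$. For $\rho$ near $1$ we have $\beta_s^\rho=\beta_s$, and all $\beta_s$ are the identity on a fixed neighborhood of $\overline{O_1}$.
\item The diffeomorphism $\beta\in\Diff_\partial(I\times W)$ given by $\beta(s,w)=(s,\beta_s(w))$ satisfies
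\[
\beta(D_1)\cdot D_2=-\beta(D_2)\cdot D_1=\pm1.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
We push $O_1$ over a sphere surrounding $O_2$. Identify $\inte\hat W$ with $\bR^3$ so that $\overline{O_2}$ and $\overline{O_1}$ are the unit balls centered at $0$ and at a point $\gamma_0$ with $|\gamma_0|=4$. Let $\gamma:I^2\to\{|w|=4\}$ be a smooth map of degree one that equals $\gamma_0$ near $\partial I^2$. Let $\chi$ be a smooth function supported in $\{|w|\le2\}$ and equal to $1$ on $\{|w|\le\frac32\}$. For each $s$, let $\beta_s^\rho$ be the flow from time $0$ to time $\rho$ of the time-dependent vector field
\[
\chi\big(w-\gamma(s,\rho)\big)\,\partial_\rho\gamma(s,\rho).
\]
Near $\overline{O_1}$, the map $\beta_s^\rho$ is the translation by $\gamma(s,\rho)-\gamma_0$. Property (1) follows.

For (2), consider the singular cube $I\times R_1\times I\to W^+$, $(s,w,\rho)\mapsto\beta_s^\rho(w)$. It misses $\partial R_2$, so its boundary has intersection number zero with $R_2$. The face traced by the inner endpoint of $R_1$ is a translate of $\gamma$ by a unit vector. It encloses $O_2$, so it contributes $\pm1$. Four other faces lie in $R_1$ and contribute nothing. The remaining face $\rho=1$ contributes $\pm\beta(D_1)\cdot D_2$. Hence $\beta(D_1)\cdot D_2=\pm1$.

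The chains $z_i=\beta(D_i)-D_i$ are absolute cycles. They can be pushed into different levels of $I\times W$, so $z_1\cdot z_2=0$. Therefore
\[
0=\beta(D_1)\cdot\beta(D_2)=z_1\cdot D_2+D_1\cdot z_2=\beta(D_1)\cdot D_2+\beta(D_2)\cdot D_1.\qedhere
\]
\end{proof}

\subsection{The diffeomorphisms $f_n$}
Fix an even integer $n\ge4$. We choose an orientation-preserving immersion $j:\hat W\to\inte Y_0$ as follows. It embeds $B_1$ and $B_2$ as disjoint balls. It embeds $T$ as a thin tube around an arc which, apart from its endpoints, meets each of the two balls in exactly one diameter. Let $\theta:\hat W\to\bR$ be a lift of the $S^1$--coordinate of $j$. By winding the arc around $Y_0$, we arrange that for distinct points $w\in T$ and $w'\in B_i$ with $j(w)=j(w')$,
\begin{equation}
\label{eqn_winding}
\theta(w)-\theta(w')=\begin{cases}-1&\text{if } i=1,\\ n&\text{if } i=2.\end{cases}
\end{equation}

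The double points of $j|_W$ form four disjoint solid cylinders $C_i^\pm\subset j(A_i)$. When $T$ is traversed starting from $B_i$, the tube enters $j(B_i)$ through $C_i^+$ and then leaves through $C_i^-$. On each cylinder $j$ has two inverse branches, which we denote by $\sigma$ (into $A_i$) and $\tau$ (into $T$). We shape the tube so that each cylinder has positively oriented coordinates $(u,v)\in I\times D^2$ in which $u\mapsto\sigma(u,v)$ is a radial arc and $v\mapsto\tau(u,v)$ is a cross-sectional disk of $T$. Since $\partial_u$ points out of the ball,
\begin{equation}
\label{eqn_coorientation}
\tau_*\partial_u\text{ points along $T$ toward $B_i$ on $C_i^+$, and away from $B_i$ on $C_i^-$.}
\end{equation}

We now lift the tube above the shell on $C_i^+$ and lower it below the shell on $C_i^-$. Choose a smooth function $\eta:\hat W\to[\frac15,\frac35]$ equal to $\frac25$ on $B_1\cup B_2$, to $\frac35$ on both $\tau(C_i^+)$, and to $\frac15$ on both $\tau(C_i^-)$. Define
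\[
e:I\times\hat W\to I\times Y_0,\qquad e(s,w)=\big(\eta(w)+\tfrac{s}{10},\,j(w)\big).
\]
This is an immersion, and it restricts to an embedding of $I\times W$.

\begin{Definition}
Let $f_n\in\Diff_\partial(I\times Y_0)$ be equal to $e\circ\beta\circ(e|_{I\times W})^{-1}$ on $e(I\times W)$ and to the identity elsewhere.
\end{Definition}

The next lemma is a special case of \cite[Proposition 2.6]{BG25}, and we follow the proof given there.

\begin{Lemma}
\label{lem_PI}
The diffeomorphism $f_n$ lies in $\Diff_{PI}(I\times Y_0)$.
\end{Lemma}

\begin{proof}
Write $X=I\times Y_0$. Let $Z$ be the set of $w\in\overline{O_1}$ for which $e(I\times\{w\})$ meets $e(I\times T)$. It is compact, and it is disjoint from $W$ because $e$ embeds $I\times W$. Choose a smooth $\delta:W^+\to[0,2]$ with $\delta=0$ on $W$ and $\delta=2$ on $Z$. Every double point of $e|_{I\times W^+}$ has one preimage in $I\times Z$ and the other in $I\times T$. Hence
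\[
E:I\times I\times W^+\to[-3,1]\times X,\qquad E(\rho,s,w)=\big(\rho-\delta(w),\,e(s,w)\big)
\]
is an embedding of codimension zero.

By Lemma \ref{lem_barbell}(1), the support of the diffeomorphism $(\rho,s,w)\mapsto(\rho,s,\beta_s^\rho(w))$ meets the boundary of $I\times I\times W^+$ only in $\{1\}\times\inte(I\times W)$, which $E$ maps into $\{1\}\times X$. We can therefore transport this diffeomorphism by $E$ and extend it by the identity. The result is supported away from $(\{-3\}\times X)\cup([-3,1]\times\partial X)$, and it restricts to $f_n$ on $\{1\}\times X$.
\end{proof}

\section{The case when $Y=S^1\times D^2$}

This section proves the following proposition.

\begin{Proposition}
\label{prop_solid_torus}
Let $n,l\ge4$ be even and let $d\ne0$ be an integer.
\begin{enumerate}
\item $\Theta_{ld,d}(f_n)=0$ unless $l=n$ and $d=\pm1$.
\item $\Theta_{n,1}(f_n)=\Theta_{-n,-1}(f_n)=\pm1$.
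\end{enumerate}
\end{Proposition}

\subsection{The types of vertical triples}
Suppose $y$ has two preimages $w_-,w_+$ under $j|_W$, named so that $\eta(w_-)<\eta(w_+)$. Define its \emph{weight} to be $m(y)=\theta(w_-)-\theta(w_+)$. By \eqref{eqn_winding},
\begin{equation}
\label{eqn_weights}
m=1\text{ on }C_1^+,\qquad m=-1\text{ on }C_1^-,\qquad m=-n\text{ on }C_2^+,\qquad m=n\text{ on }C_2^-.
\end{equation}
Divide the vertical arc over such a point $y$ into a lower and an upper interval, containing $e(I\times\{w_-\})$ and $e(I\times\{w_+\})$ respectively. We call these the \emph{sheets} of $w_-$ and $w_+$. If $y$ has a single preimage $w\in W$, the sheet of $w$ is the whole vertical arc, and we set $m(y)=0$. All other vertical arcs are fixed pointwise by $f_n$ and carry no inversions.

\begin{Lemma}
\label{lem_labels}
Let $p,q\in I\times\{y\}$ be the two points of an inversion of $f_n$, with images in $I\times\{y'\}$. Then the loop of the inversion has winding number
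\[
\epsilon\,m(y)+\epsilon'\,m(y').
\]
Here $\epsilon=0$ if $p,q$ lie in the same sheet and $\epsilon=1$ otherwise, and $\epsilon'$ is defined in the same way from $f_n(p),f_n(q)$.
\end{Lemma}

\begin{proof}
For $x\in I\times\{y\}$, let $x$ lie in the sheet of $w_x$ and $f_n(x)$ in the sheet of $w_x'$. The function $x\mapsto\theta(w_x')-\theta(w_x)$ equals $\theta(\beta_s(w))-\theta(w)$ at $x=e(s,w)$, and it vanishes outside $e(I\times W)$. So it is continuous, and up to a constant it lifts the $S^1$--coordinate of $k_y$. If $p$ is the lower point, the winding number is therefore
\[
\big(\theta(w_p)-\theta(w_q)\big)+\big(\theta(w_q')-\theta(w_p')\big).
\]
As $p$ is below $q$ and $f_n(q)$ is below $f_n(p)$, the two terms are $\epsilon\,m(y)$ and $\epsilon'\,m(y')$.
\end{proof}

Consider a vertical triple of type $(c,d)$ over $y$, with image over $y'$. By the lemma, $c$ and $d$ are non-zero members of $\{m(y),\,m(y'),\,m(y)+m(y')\}$. If one weight is zero, or if the two weights agree up to sign, then $\frac12\le|c/d|\le2$. Consequently,
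\begin{equation}
\label{eqn_ratio}
|c/d|\notin[\tfrac12,2]\quad\Longrightarrow\quad\{|m(y)|,|m(y')|\}=\{1,n\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_solid_torus}(1)]
If there is a vertical triple of type $(ld,d)$, then \eqref{eqn_ratio} shows that $|ld|$ and $|d|$ belong to $\{1,n-1,n,n+1\}$. Since $l\ge4$, this forces $|d|=1$. Since $l$ and $n$ are even, it follows that $l=n$.
\end{proof}

\subsection{Counting the vertical triples}

\begin{Lemma}
\label{lem_count}
There is a sign $\kappa=\pm1$ such that
\[
\Theta_{n,1}(f_n)=\kappa\,\beta(D_1)\cdot D_2,\qquad \Theta_{-1,-n}(f_n)=\kappa\,\beta(D_2)\cdot D_1.
\]
\end{Lemma}

\begin{proof}
We prove both formulas together. Let $(c,d)=(n,1)$ if $i=1$, and $(c,d)=(-1,-n)$ if $i=2$. By \eqref{eqn_weights}, the points of weight $d$ form the cylinder $C=C_i^+$, and those of weight $c$ form $C'=C_{3-i}^-$. Write $(u,v)$ and $\sigma,\tau$ for the coordinates and branches on $C$, and use primes for those on $C'$. Below, a \emph{fixed sign} is one that comes only from the order of the variables and equations. Such signs are the same for $i=1$ and $i=2$.

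\smallskip
\emph{Step 1. The triples are the solutions of three equations.}
Let $p_1,p_2,p_3$ be a vertical triple of type $(c,d)$ over $y$, with image over $y'$. By \eqref{eqn_ratio} we have $|m(y)+m(y')|=n\pm1$, so $\{c,d\}=\{m(y),m(y')\}$. If $c=m(y)$, then $p_1,p_2$ lie in different sheets by Lemma \ref{lem_labels}. Then so do $p_1,p_3$, which contradicts $d=m(y')$. Hence $c=m(y')$ and $d=m(y)$, that is, $y\in C$ and $y'\in C'$.

Lemma \ref{lem_labels} now determines all the sheets. The points $p_1,p_2$ lie in the lower sheet over $y$, and $p_3$ in the upper one. The points $f_n(p_1),f_n(p_3)$ lie in the upper sheet over $y'$, and $f_n(p_2)$ in the lower one. Since $y\neq y'$, none of the three points is fixed, so they lie in $e(I\times W)$. The shell is the lower sheet over $C$ and the upper sheet over $C'$. Thus
\[
p_1=e(s,\sigma(y)),\qquad p_2=e(t,\sigma(y)),\qquad p_3=e(r,\tau(y)),
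\]
where
\begin{equation}
\label{eqn_system}
\beta_s\sigma(y)=\sigma'(y'),\qquad \beta_t\sigma(y)=\tau'(y'),\qquad \beta_r\tau(y)=\sigma'(y').
\end{equation}
We have $s<t$ because $p_1$ is below $p_2$, and $r<s$ because $f_n(p_3)$ is below $f_n(p_1)$. Conversely, each solution of \eqref{eqn_system} with $r<s<t$ gives a vertical triple of type $(c,d)$.

We regard \eqref{eqn_system} as an intersection problem with the product of three diagonals in $(W\times W)^3$, on the compact $9$--dimensional domain
\[
\Omega=C\times C'\times\{0\le r\le s\le t\le1\}.
\]
Step 2 will show that there are no solutions on $\partial\Omega$. Near the solutions, the equations defining $\Theta_{c,d}(f_n)$ say that the three points
\[
(\sigma')^{-1}\beta_s\sigma(y),\qquad(\tau')^{-1}\beta_t\sigma(y),\qquad(\sigma')^{-1}\beta_r\tau(y)
\]
coincide. The system \eqref{eqn_system} just introduces their common value $y'$ as an unknown. All branches preserve orientation, so $\Theta_{c,d}(f_n)$ is the intersection number of \eqref{eqn_system}, up to a fixed sign.

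\smallskip
\emph{Step 2. Decoupling the equations.}
Choose interior points $(u_0,v_0)\in C$ and $(u_0',v_0')\in C'$. For $\mu\in I$, replace $\sigma$ and $\tau$ in \eqref{eqn_system} by
\[
\sigma_\mu(u,v)=\sigma\big(u,(1-\mu)v+\mu v_0\big),\qquad \tau_\mu(u,v)=\tau\big((1-\mu)u+\mu u_0,v\big),
\]
and do the same for $\sigma'$ and $\tau'$. The four maps have pairwise disjoint images for every $\mu$.

We claim that no solution meets $\partial\Omega$ during this homotopy. Each $\beta_s$ fixes $\partial W$ pointwise, so by disjointness none of the points $\sigma_\mu(y)$, $\tau_\mu(y)$, $\sigma'_\mu(y')$, $\tau'_\mu(y')$ of a solution lies on $\partial W$. But $\sigma_\mu(u,v)\in\partial W$ when $u\in\partial I$, and $\tau_\mu(u,v)\in\partial W$ when $v\in\partial D^2$. This excludes $y\in\partial C$, and likewise $y'\in\partial C'$. On the remaining faces $r=0$, $r=s$, $s=t$ and $t=1$, the equations would give, respectively,
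\[
\tau_\mu(y)=\sigma'_\mu(y'),\qquad \tau_\mu(y)=\sigma_\mu(y),\qquad \sigma'_\mu(y')=\tau'_\mu(y'),\qquad \sigma_\mu(y)=\tau'_\mu(y').
\]
Each contradicts disjointness, and the claim follows.

So the intersection number may be computed at $\mu=1$, where the system reads
\begin{align}
\beta_s\sigma(u,v_0)&=\sigma'(u',v_0'),\label{eqn_1}\\
\beta_t\sigma(u,v_0)&=\tau'(u_0',v'),\qquad s<t<1,\label{eqn_2}\\
\tau(u_0,v)&=\beta_r^{-1}\sigma'(u',v_0'),\qquad 0<r<s.\label{eqn_3}
\end{align}
In \eqref{eqn_3} we have applied $\beta_r^{-1}$ to both sides, which does not affect signs.

\smallskip
\emph{Step 3. The count.}
Equation \eqref{eqn_1} involves only $(s,u,u')$, and it describes the intersection of $\beta(D_i)$ with $D_{3-i}$. By Sard's theorem we may choose $v_0'$ so that this intersection is transverse. There are then finitely many solutions, and their signed count is $\beta(D_i)\cdot D_{3-i}$ up to a fixed sign.

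Fix one of these solutions, and consider the two paths
\[
t\mapsto\beta_t\sigma(u,v_0)\quad(s\le t\le1),\qquad r\mapsto\beta_r^{-1}\sigma'(u',v_0')\quad(0\le r\le s).
\]
By \eqref{eqn_1}, both run in $\inte W$ from $\sigma'(u',v_0')\in A_{3-i}$ to $\sigma(u,v_0)\in A_i$. Equation \eqref{eqn_2}, in the unknowns $(t,v')$, describes the intersection of the first path with a cross-sectional disk of $T$. Equation \eqref{eqn_3}, in the unknowns $(r,v)$, does the same for the second path. Choose $u_0'$ and $u_0$ so that all these intersections are transverse. Each of the two disks separates $A_{3-i}$ from $A_i$, and by \eqref{eqn_coorientation} each is co-oriented toward $A_i$. So each path has intersection number $+1$ with its disk.

The Jacobian of the whole system is block triangular with respect to the variables $(s,u,u')$, $(t,v')$, $(r,v)$. Up to a fixed sign, the sign of a solution is therefore the product of its three intersection signs. Summing first over $(t,v')$ and $(r,v)$, and then over $(s,u,u')$, gives $\Theta_{c,d}(f_n)=\kappa\,\beta(D_i)\cdot D_{3-i}$ with $\kappa$ a fixed sign.
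\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_solid_torus}(2)]
By Proposition \ref{prop_properties}(2), Lemma \ref{lem_count} and Lemma \ref{lem_barbell}(2),
\[
\Theta_{-n,-1}(f_n)=-\Theta_{-1,-n}(f_n)=-\kappa\,\beta(D_2)\cdot D_1=\kappa\,\beta(D_1)\cdot D_2=\Theta_{n,1}(f_n),
\]
and this number is $\pm1$.
\end{proof}

\section{The case when $Y$ is arbitrary}

\begin{proof}[Proof of Theorem \ref{thm_C}]
By Lemma \ref{lem_PI}, the $f_n$ lie in $\Diff_{PI}(I\times Y_0)$. Let $g\in\pi$ be represented by the core of $\iota$, and let $l,n\ge4$ be even. If $(g^c,g^d)$ is simultaneously conjugate to $(g^l,g)$, then $g^d\ne1$ and $g^c=(g^d)^l$. As $g$ has infinite order, $c=ld$ with $d\neq0$. Propositions \ref{prop_properties}(4) and \ref{prop_solid_torus} now give
\[
\Theta_{g^l,g}(\iota_*f_n)=
\begin{cases}
0&\text{if } l\ne n,\\
\pm1&\text{if $l=n$ and $g$ is not conjugate to $g^{-1}$},\\
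\pm2&\text{if $l=n$ and $g$ is conjugate to $g^{-1}$}.
\end{cases}
\]
The classes of the $\iota_*f_n$ commute, since they come from the abelian group $\pi_0\Diff_\partial(I\times Y)$. Suppose a finite product $\prod_n(\iota_*f_n)^{x_n}$, with $x_n\in\bZ$, is isotopic to the identity in $\Homeo(I\times Y,I\times\partial Y)$. The isotopy stays in $G$. Applying $\Theta_{g^l,g}$ and using parts (1) and (3) of Proposition \ref{prop_properties}, we find that $x_l=0$ for every $l$.
\end{proof}

\end{document}
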